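\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical regularity for horizontal flows]{On the critical regularity for flows of horizontal vector fields in Carnot groups}
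\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many horizontal derivatives a horizontal vector field needs in order to have a unique regular Lagrangian flow. For autonomous fields in the Heisenberg groups the answer is exactly $3/2$: uniqueness holds at this exponent, while below it a divergence-free field may have a continuum of measure-preserving flows. We find the critical exponent for autonomous fields in all Carnot groups of step two, and for time-dependent fields in all Carnot groups. In particular, the DiPerna--Lions theory fails for Lipschitz horizontal vector fields in every nonabelian Carnot group, which answers a question of Magnani and Trevisan.
\end{abstract}

\maketitle

\section{Introduction}

In a Carnot group, the regularity of a function is naturally measured by its horizontal derivatives. How many such derivatives does a horizontal vector field $b$ need for the equation
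\begin{equation}\label{ode}
\dot\gamma=b(\gamma)
\end{equation}
to have a well-defined flow? Magnani and Trevisan \cite{MT} showed that one is not enough for the classical Cauchy problem. They found a Lipschitz horizontal vector field in the Heisenberg group with two solutions issuing from the origin. Such an example does not affect flows in the sense of DiPerna and Lions \cite{DL,Am}, which ignore null sets of initial data, and \cite{MT} leaves open whether that theory extends to horizontal fields with intrinsic Sobolev coefficients. We show that it does not, and we determine what regularity is needed instead.

Consider first the Heisenberg group, with coordinates $(t,v,z)$ and horizontal fields
\begin{equation}\label{heis}
X=\partial_t+v\partial_z,\qquad Y=\partial_v.
\end{equation}
Let $\Lip^\alpha$ be the class of functions with $\alpha$ bounded horizontal derivatives, so that $\Lip^1$ corresponds to the setting of \cite{MT}. Such functions have only $\alpha/2$ derivatives in $z$, and the Euclidean theory applies when $\alpha\ge2$. We prove that autonomous fields $a_1X+a_2Y$ with $a_1,a_2\in\Lip^{3/2}$ have a unique regular Lagrangian flow, although single trajectories may branch. On the other hand, there is a divergence-free field, with coefficients in $\Lip^\alpha$ for all $\alpha<3/2$, that has a continuum of measure-preserving flows.

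The exponent can be guessed from the field $X+FY$, for which \eqref{ode} is Newton's equation $\ddot z=F(t,\dot z,z)$. An oscillation of $F\in\Lip^\alpha$ at scale $r$ has amplitude $r^\alpha$, wavelength $r^2$ in $z$, and is crossed in time $r$. If the effects of $1/r$ successive crossings add up with square-root cancellation, the velocity changes by $r^{\alpha+1/2}$. This exceeds the wavelength exactly when $\alpha<3/2$.

In a Carnot group $H^1\oplus\dots\oplus H^\iota$ of step $\iota\ge2$ we obtain the following critical exponents. In each line well-posedness holds at the exponent and fails below it, see Corollary~\ref{cor:main}.
\begin{center}\smallskip
\begin{tabular}{llc}
fields & groups & exponent\\ \hline
time-dependent & all & $\iota$\\
autonomous & step two, M\'etivier (e.g.\ Heisenberg) & $3/2$\\
autonomous & step two, all others & $2$\\
autonomous & $[H^{\iota-1},e]=H^\iota$ for all $e\in H^1\setminus\{0\}$ & $\iota-1/2$\\
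autonomous & products $\R\times\G'$ & $\iota$
\end{tabular}\smallskip
\end{center}
For autonomous fields in the remaining groups, all of step at least three, we prove only that the exponent lies in $[\iota-1/2,\iota]$. In M\'etivier groups we also find the sharp condition on Lipschitz horizontal fields when the additional regularity is measured in $L^p$, for all $1\le p\le\infty$, see Corollary~\ref{cor:Lp}.

The uniqueness result, Theorem~\ref{thm:uniq}, rests on showing that the square-root cancellation occurs along the trajectories of every flow with bounded compression. This is an averaging lemma for a rough flow (Proposition~\ref{prop:av}). The error in its proof is controlled by the quantity being estimated, and the bound closes by iteration over scales. The counterexamples, Theorems~\ref{thm:time} and~\ref{thm:aut}, come from one random construction in which a set of full measure collapses onto a hyperplane.

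Let us compare these results with earlier work. The theory of \cite{AT} in metric measure spaces does not cover horizontal Sobolev fields, see \cite{MT,ASVV}. Ambrosio, Somma, Verzellesi and Vittone \cite{ASVV} proved well-posedness for \emph{contact} fields with horizontal Sobolev regularity in Heisenberg groups, and this was extended to Carnot groups in \cite{SVV}. A nonzero horizontal field in a Heisenberg group is never contact, and it is observed in \cite{ASVV} that the cancellations used there seem unavailable for horizontal fields. The closest precedent for our uniqueness result is the theorem of Champagnat and Jabin \cite{CJ} on Newton's equation with a force in $H^{3/4}$ depending only on position. The exponent $3/4$ is the one we find in the variable $z$. Our forces depend on the velocity, so our examples do not decide whether \cite{CJ} is sharp.

Several ideas are borrowed. Proposition~\ref{prop:av} is a Lagrangian relative of velocity averaging \cite{GLPS}, in particular of its commutator proofs \cite{JLT,AL}. Averaging a field along a curve comes from regularization by noise \cite{CG}, and the concluding step is a form of the logarithmic estimate of \cite{CD}. Colombo, Hess-Childs and Rowan \cite{CHR} found a gain of half a derivative for \emph{random} Euclidean fields. Our counterexamples follow their scheme and that of \cite{HR}, in which one scale is active at a time and a central limit theorem separates pairs of particles. Producing many flows from a collapse goes back to Aizenman \cite{Ai}.

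\section{Notation and basic facts}

\subsection{Carnot groups}
A Carnot group of step $\iota$ is a graded Lie algebra $\G=H^1\oplus\dots\oplus H^\iota$, with $[H^1,H^j]=H^{j+1}$ and $H^\iota\ne0=H^{\iota+1}$, endowed with the Baker--Campbell--Hausdorff product. We always assume $\iota\ge2$, and refer to \cite{FS} for the facts recalled here. Fix a scalar product making the layers orthogonal, and an orthonormal graded basis $e_1,\dots,e_q$, with $e_1,\dots,e_m$ spanning $H^1$. Let $X_e$ be the left-invariant field with $X_e(0)=e$, and $X_j=X_{e_j}$. These fields are divergence-free for the Lebesgue measure $\cL$, which is bi-invariant. For $r\ne0$ the dilation $\delta_r$, which multiplies $H^j$ by $r^j$, is an automorphism. The map $\Ad_gw=gwg^{-1}$ is linear in $w$. Every element of $\G$ is a finite product of elements of $H^1$.

We write
\[
E=H^1\oplus\dots\oplus H^{\iota-1},\qquad Z=H^\iota,\qquad \theta=\frac1{2\iota},
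\]
and denote by $x_Z$ the component of $x$ in the central subspace $Z$. The gradients $\nabla_Hf$ and $\nabla_Ef$ collect the derivatives $X_jf$ with $e_j\in H^1$ and $e_j\in E$, respectively. The Carnot--Carath\'eodory distance $d$ is left-invariant and homogeneous, and
\begin{equation}\label{dist}
|x_Z|^{1/\iota}\le C\,d(0,x)\quad\text{for all }x,\qquad d(0,x)\le C|x|^{1/\iota}\quad\text{on bounded sets}.
\end{equation}
A group of step two is a \emph{M\'etivier group} if $[H^1,e]=H^2$ for every nonzero $e\in H^1$.

\subsection{Lipschitz classes}
Let $\alpha=k+\beta$, with $k\ge0$ an integer and $0<\beta\le1$. A function belongs to $\Lip^\alpha(\G)$ if its horizontal derivatives of order at most $k$ are bounded and continuous, and those of order $k$ are $\beta$-H\"older for $d$. A left-invariant field in the $j$-th layer is a combination of horizontal derivatives of order $j$. Hence functions in $\Lip^\iota$ are locally Lipschitz in the Euclidean sense.

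\begin{Lem}\label{lem:lip}
If $f\in\Lip^{\iota-1/2}(\G)$, then $\nabla_Ef$ is bounded and, for $\zeta\in Z$,
\[
|f(x\zeta)-f(x)|\le C|\zeta|^{1-\theta},\qquad |\nabla_Ef(x\zeta)-\nabla_Ef(x)|\le C|\zeta|^\theta.
\]
\end{Lem}

\begin{proof}
The gradient $\nabla_Ef$ is bounded and $1/2$-H\"older for $d$, and $d(0,\zeta)\le C|\zeta|^{1/\iota}$. By the stratified Taylor inequality \cite[Theorem 1.42]{FS}, $f(xy)$ differs by at most $Cd(0,y)^{\iota-1/2}$ from a polynomial in $y$ of homogeneous degree at most $\iota-1$. Such a polynomial is constant on $Z$.
\end{proof}

\section{Horizontal vector fields}

\subsection{Pairs of integral curves}
We write a horizontal field as $b=X_a=\sum_{i\le m}a_iX_i$, with \emph{coefficient} $a:\G\to H^1$, possibly depending on time. Then $\dv b=\sum X_ia_i$, which is bounded if $a\in\Lip^1$.

For two integral curves $\gamma,\gamma'$ of an autonomous field with bounded continuous coefficient, we set
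\begin{equation}\label{pair}
\gamma^{-1}\gamma'=h+\zeta,\quad h\in E,\ \zeta\in Z,\qquad v=\tfrac12\big(a(\gamma)+a(\gamma')\big).
\end{equation}
The derivative of $w=h+\zeta$ is that of $s\mapsto(-sa(\gamma))\cdot w\cdot(sa(\gamma'))$ at $s=0$. By the Baker--Campbell--Hausdorff formula it equals $a(\gamma')-a(\gamma)+[h,v]+O(|h|^2)$. Therefore, as long as the curves stay in a bounded set,
\begin{equation}\label{rel}
\dot h=a(\gamma')-a(\gamma)+O(|h|),\qquad \dot\zeta=[h,v]_Z+O(|h|^2).
\end{equation}

\subsection{Regular Lagrangian flows}

\begin{Def}
A \emph{regular Lagrangian flow} of $b$ on $[0,T]$ is a Borel map $(t,x)\mapsto\Phi_t(x)$ such that $t\mapsto\Phi_t(x)$ is an integral curve starting at $x$ for a.e.\ $x$, and $(\Phi_t)_\#\cL\le C\cL$ for all $t$. It is \emph{measure-preserving} if $(\Phi_t)_\#\cL=\cL$. We call $b$ \emph{well posed} if, for every $T$, it has exactly one regular Lagrangian flow up to null sets, and
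\begin{equation}\label{ce}
\partial_tu+\dv(ub)=0
\end{equation}
has exactly one bounded weak solution on $[0,T]$ for each initial datum $u_0\in L^\infty(\G)$.
\end{Def}

Each such flow gives a bounded solution $(\Phi_t)_\#(u_0\cL)$, and these solutions, for $u_0\in C_c^\infty$, determine the flow. So two distinct flows also give two bounded solutions of \eqref{ce} with the same smooth datum.

A finite measure on integral curves is \emph{regular} if its time marginals are all bounded by $C\cL$. We call $b$ \emph{non-branching} if the following holds: every measure on pairs $(\gamma,\gamma')$ with $\gamma(0)=\gamma'(0)$, whose two marginals are regular, is concentrated on $\{\gamma=\gamma'\}$. The next statement is a standard consequence of the theory in \cite{Am}. We include the proof because our solutions need not have finite mass.

\begin{Pro}\label{prop:nb}
If $a\in\Lip^1(\G)$ and $b=X_a$ is non-branching, then $b$ is well posed.
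\end{Pro}

\begin{proof}
Averaging left translates of $a$, we approximate $b$ by smooth fields with uniformly bounded coefficient and divergence. A weak$^*$ limit of the densities they transport is a solution $\bar u$ of \eqref{ce} with $\bar u_0=1$ and $C^{-1}\le\bar u\le C$.

Let $u\ge0$ be a bounded solution, $L=T\sup|a|$ and $R>2L$. Choose $\vartheta\in C_c^\infty(\G;[0,1])$ equal to $1$ on the ball $B_R$ of $d$, and put $g=uX_a\vartheta$. The function
\[
\mu_t=\vartheta u_t+T\|g\|_\infty\mathbf 1_{\supp\nabla\vartheta}-\int_0^tg_s\,ds\ \ge\ \vartheta u_t
\]
has compact support, equals $u_t$ on $B_R$, and solves the continuity equation with the bounded velocity $(\vartheta u/\mu)b$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, such a solution is the family of time marginals of a finite measure on integral curves of that velocity. These curves have length at most $L$. Those starting in $B_{R-L}$ therefore solve \eqref{ode}. They form a regular measure $\eta_R$ whose time marginals are at most $u_t$, and equal to $u_t$ on $B_{R-2L}$.

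Take $u=\bar u$. By non-branching, the conditional measures of $\eta_R$ given the starting point are Dirac masses, and they do not depend on $R$. They define a regular Lagrangian flow $\Phi$. Coupling $\gamma$ with $t\mapsto\Phi_t(\gamma(0))$ shows that every regular measure is concentrated on trajectories of $\Phi$. Hence $\Phi$ is unique, and every bounded solution $u\ge0$ equals $(\Phi_t)_\#(u_0\cL)$. For a signed solution, add a multiple of $\bar u$.
\end{proof}

\section{Uniqueness results}\label{sec:uniq}

\subsection{Half a derivative below the Euclidean theory}

\begin{The}\label{thm:uniq}
Let $b=X_a$ be autonomous, with $a\in\Lip^1(\G)$ and $\nabla_Ea\in L^\infty$. Assume that
\begin{equation}\label{nondeg}
[H^{\iota-1},a(x)]=H^\iota\quad\text{whenever }a(x)\ne0,
\end{equation}
and that for every compact set $K$ and all $\zeta\in Z$ with $|\zeta|\le1$,
\begin{equation}\label{besov}
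\|a(\cdot\,\zeta)-a\|_{L^2(K)}\le C_K|\zeta|^{1-\theta},\qquad
\|\nabla_Ea(\cdot\,\zeta)-\nabla_Ea\|_{L^2(K)}\le C_K|\zeta|^{\theta}.
\end{equation}
Then $b$ is well posed. In particular, $b$ is well posed if $a\in\Lip^{\iota-1/2}(\G)$ and \eqref{nondeg} holds.
\end{The}

The last assertion follows from the first and Lemma~\ref{lem:lip}. In a M\'etivier group \eqref{nondeg} is automatic.

\begin{Rem}
Pointwise uniqueness can fail under these assumptions. In the coordinates \eqref{heis}, let $1<\alpha<2$ and $F=|z|^{\alpha/2}\chi(v^2/|z|)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. This function of $(v,z)$ is homogeneous of degree $\alpha$ and smooth away from $v=z=0$, so it is locally in $\Lip^\alpha$. For a suitable $c>0$, both $z=0$ and $z=ct^{4/(2-\alpha)}$ solve $\ddot z=F$ for small $t\ge0$.
\end{Rem}

We first set up a local problem. Let $a(x_*)\ne0$. By \eqref{nondeg}, for each $\lambda\in Z\setminus\{0\}$ there is $e\in E$ with $\lambda\cdot[e,a(x_*)]_Z\ne0$. By compactness we find a closed ball $\cB\subset H^1$ centred at $a(x_*)$, a constant $c_0>0$, and finitely many pairs $(\chi,\beta)$ as follows. The functions $\chi\in C_c^\infty(Z\setminus\{0\})$ are real and even, and their sum is $1$ on $\{1/2\le|\lambda|\le2\}$. Each $\beta$ is a smooth even probability density on the unit sphere of $E$. For each pair,
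\begin{equation}\label{cone}
|\lambda\cdot[e,v]_Z|\ge c_0\qquad\text{for }\lambda\in\supp\chi,\ e\in\supp\beta,\ v\in\cB.
\end{equation}
We call an open ball $U\ni x_*$ \emph{admissible} if $a(U)\subset\cB$.

Fix an admissible $U$, a time $T\le1$, and a regular measure $\eta$ on integral curves $\gamma:[0,T]\to U$. Constants may depend on these data. Multiplying $a$ by a cutoff equal to $1$ on $U$, we may assume that $a$ has compact support. Then \eqref{besov} holds in $L^2(\G)$ for all $\zeta\in Z$.

Let $\ell_j=2^{-j}$. Let $S_j$ be the Fourier multiplier in the variable $z\in Z$ with symbol $\varphi(\ell_j\lambda)$, where $\varphi$ is smooth, even, equal to $1$ for $|\lambda|\le1$ and to $0$ for $|\lambda|\ge2$. Put $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. These operators commute with translations and left-invariant fields, and the kernel of $\Delta_j$ has mean zero. Hence
\begin{equation}\label{LP}
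\begin{gathered}
\|\nabla_ES_ja\|_\infty+\|D_zS_0a\|_\infty\le C,\qquad \|a-S_ja\|_2\le C\ell_j^{3/4},\\
\|D_z^k\Delta_ja\|_2\le C_k\ell_j^{1-\theta-k},\qquad \|\nabla_ED_z^k\Delta_ja\|_2\le C_k\ell_j^{\theta-k}.
\end{gathered}
\end{equation}
Let $\cF_j$ be the set of continuous real functions $f$, with Fourier transform in $z$ supported in $\{1/2\le\ell_j|\lambda|\le2\}$, such that
\[
\|f\|_2\le\ell_j^{-\theta},\qquad\|\nabla_Ef\|_2\le\ell_j^{\theta-1}.
\]
By \eqref{LP}, the components of $\ell_j^{k-1}D_z^k\Delta_ja(\cdot\,\zeta)$ belong to $C_k\cF_j$ for every $\zeta\in Z$. For $N\ge1$ define
\[
V_N(f,\gamma)=\sup\sum_{i=1}^N\Big|\int_{J_i}f(\gamma(t))\,dt\Big|,
\]
where the supremum is over $N$ non-overlapping subintervals of $[0,T]$. Theorem~\ref{thm:uniq} will follow from the next estimate. Note that functions in $\cF_j$ may have norm $2^{j\theta}$.

\begin{Pro}\label{prop:av}
For all $j,N\ge1$ and $f\in\cF_j$ we have $\int V_N(f,\gamma)\,d\eta(\gamma)\le C\sqrt{jN}$.
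\end{Pro}

\subsection{An estimate along two curves}
For $n\ge1$ and an interval $I\subset[0,T]$, let
\begin{multline*}
W^n_I(\gamma)=\ell_n^{-3/4}\int_I|a-S_na|(\gamma)\,dt\\
+\sum_{i=1}^n\sup_{J\subset I}\Big(\ell_i^{-1}\Big|\int_J\Delta_ia(\gamma)\,dt\Big|+\sup_{y\in Z,\,|y|\le\ell_i}\Big|\int_JD_z\Delta_ia(\gamma y)\,dt\Big|\Big),
\end{multline*}
where $J$ ranges over intervals. Let $\cW^n_N(\gamma)$ be the supremum of $\sum_{i\le N}W^n_{I_i}(\gamma)$ over $N$ non-overlapping intervals.

\begin{Lem}\label{lem:two}
Let $\gamma,\gamma':[0,T]\to U$ be integral curves, and let $h,\zeta$ be as in \eqref{pair}. Then
\[
\osc_Ih\le C\big(1+W^n_I(\gamma)+W^n_I(\gamma')\big)\Big(\sup_I|\zeta|+|I|\sup_I|h|+\ell_n^{3/4}\Big).
\]
\end{Lem}

\begin{proof}
By \eqref{rel}, it suffices to bound $\int_J(a(\gamma')-a(\gamma))\,dt$ for $J=[s_0,s_1]\subset I$. Let $\varrho=\sup_I|\zeta|$. Let $k\le n$ be the largest index with $\ell_k\ge\varrho$, or $k=0$ if there is none. We split
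\[
a=(a-S_na)+\sum_{k<i\le n}\Delta_ia+S_ka.
\]
Estimating the two curves separately, we see that the first two terms contribute at most $(\ell_n^{3/4}+\varrho)(W_I^n(\gamma)+W_I^n(\gamma'))$. Since $\gamma'=\gamma\zeta h$, \eqref{LP} gives
\[
|S_ka(\gamma')-S_ka(\gamma\zeta)|\le C|h|,\qquad |S_0a(\gamma\zeta)-S_0a(\gamma)|\le C\varrho.
\]
It remains to treat $f=\sum_{1\le i\le k}\Delta_ia$. The function $\mathcal A(t,y)=\int_{s_0}^t(f(\gamma y)-f(\gamma))\,ds$ satisfies $\mathcal A(t,0)=0$, and $|D_y\mathcal A|\le W_I^n(\gamma)$ for $t\in J$, $|y|\le\varrho$. By the chain rule,
\[
\int_J\big(f(\gamma\zeta)-f(\gamma)\big)dt=\mathcal A(s_1,\zeta(s_1))-\int_JD_y\mathcal A(t,\zeta(t))\,\dot\zeta(t)\,dt.
\]
As $|\dot\zeta|\le C|h|$, this is at most $W_I^n(\gamma)(\varrho+C|I|\sup_I|h|)$.
\end{proof}

\subsection{Averaging along trajectories}
Let $M_n\ge1$ be the smallest constant with which Proposition~\ref{prop:av} holds for all $j\le n$. Since $\eta$ is regular, $\int V_N(f,\gamma)\,d\eta\le C\|f\|_2$, and so
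\begin{equation}\label{apriori}
M_n\le C2^n.
\end{equation}
Write $p=\dim Z$ and $\bar q=\dim E$. We use the elementary inequality
\[
\sup_{|y|\le\ell}|g(y)|\le C\sum_{k=0}^p\ell^{k-p}\int_{[-\ell,\ell]^p}|D^kg|\,dy.
\]
It bounds the $i$-th term of $\cW_N^n$ by a constant times finitely many averages of quantities $V_N(f,\gamma)$ with $f\in\cF_i$. The term containing $a-S_na$ has bounded mean by \eqref{LP}. Therefore
\begin{equation}\label{Wmean}
\int\cW_N^n\,d\eta\le CM_n\,n^{3/2}N^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:av}]
Fix $j,N$ and $f\in\cF_j$, and put $\ell=\ell_j$ and $n=\lfloor3j/2\rfloor$. Then $\ell_n^{3/4}\le2\ell$. We shall prove that
\begin{equation}\label{goal}
\Big(\int V_N(f,\gamma)\,d\eta\Big)^2\le Cj(N+M_n).
\end{equation}
This gives $M_j^2\le CM_{\lfloor3j/2\rfloor}$. Iterating $k$ times and using \eqref{apriori}, we get $M_j\le C\big(C2^{(3/2)^kj}\big)^{2^{-k}}$. Letting $k\to\infty$ proves the proposition.

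\smallskip
\emph{Reduction to pairs of curves.} Choosing nearly optimal intervals with rational endpoints, we obtain a Borel function $\psi(\gamma,t)\in\{0,\pm1\}$, vanishing for $t\notin[0,T]$ and of total variation at most $2N$ in $t$, such that
\[
\int V_N(f,\gamma)\,d\eta\le2\int_0^T\!\!\int\psi(\gamma,t)f(\gamma(t))\,d\eta\,dt=2\int_0^T\langle f,u_t\rangle\,dt.
\]
Here $u_t$ is the density of the image of $\psi(\cdot,t)\eta$ under $\gamma\mapsto\gamma(t)$. It is bounded and supported in $U$. Let $P_\chi$ be the multiplier $\chi(\ell\lambda)$. Since $f=\sum_\chi P_\chi f$, it suffices to bound $\int_0^T|\langle f,P_\chi u_t\rangle|^2dt$ for one pair $(\chi,\beta)$.

Set $R=\ell^{1-2\theta}$ and note that $R^2\le\ell$. For a unit vector $e\in E$ we have $\|f\|_2^2+R^2\|X_ef\|_2^2\le2R/\ell$. The field $X_e$ generates the unitary group of right translations by $se$, and $(1-R^2X_e^2)^{-1}$ is the average of these translations with weight $(2R)^{-1}\exp(-|s|/R)$. By the Cauchy--Schwarz inequality, for real $g\in L^2$,
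\[
|\langle f,g\rangle|^2\le\frac1\ell\int_\R\exp(-|s|/R)\int_\G g(x)\,g(x\cdot se)\,dx\,ds.
\]
We take $g=P_\chi u_t$, average in $e$ with density $\beta$, and use polar coordinates in $E$. With the notation \eqref{pair} and $\Psi(t)=\psi(\gamma,t)\psi(\gamma',t)$, this yields
\begin{equation}\label{quad}
\int_0^T|\langle f,P_\chi u_t\rangle|^2dt\le\frac{C}{\ell^{p+1}}Q(k),\qquad Q(k)=\iint\!\!\int_0^T\Psi\,k(h)\,\Theta(\zeta/\ell)\,dt\,d\eta(\gamma)\,d\eta(\gamma'),
\end{equation}
where
\[
k(h)=|h|^{1-\bar q}\beta(h/|h|)\exp(-|h|/R),\qquad\Theta(\zeta)=\int_Z\chi(\lambda)^2\exp(i\lambda\cdot\zeta)\,d\lambda.
\]

By a smooth dyadic partition, write $k=k_0+\sum_\rho k_\rho$. Here $k_0$ is supported in $|h|\le2j\ell$, the parameter $\rho$ takes the values $2^ij\ell$ with $i\ge1$, and $k_\rho$ is supported in $\rho/2\le|h|\le2\rho$, with
\[
|k_\rho|+\rho|\nabla k_\rho|\le C\rho^{1-\bar q}\exp(-\rho/4R).
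\]
As $U$ is bounded, at most $Cj$ values of $\rho$ contribute. Since $\|k_0\|_1\le Cj\ell$ and $\eta$ is regular,
\begin{equation}\label{k0}
|Q(k_0)|\le Cj\ell^{p+1}.
\end{equation}

\smallskip
\emph{A telescoping identity.} Fix $\rho$ and put $\sigma=c_1\ell/\rho$. We choose $c_1\in(0,T]$ so small that, by \eqref{cone},
\[
c_0c_1/2\le\big|\sigma\lambda\cdot[h,v]_Z\big|/\ell\le1\qquad\text{for }\lambda\in\supp\chi,\ h\in\supp k_\rho,\ v\in\cB.
\]
On $\cB\times E\times Z$ we may thus define
\[
F(v,h,\zeta)=k_\rho(h)\int_Z\frac{\chi(\lambda)^2\exp(i\lambda\cdot\zeta/\ell)}{\exp(i\sigma\lambda\cdot[h,v]_Z/\ell)-1}\,d\lambda.
\]
Let $\langle\zeta\rangle=1+|\zeta|/\ell$ and
\[
\Omega(h,\zeta)=\rho^{1-\bar q}\exp(-\rho/4R)\,\mathbf 1_{|h|\le2\rho}\,\langle\zeta\rangle^{-p-1}.
\]
Integration by parts in $\lambda$ shows that $F$ and its gradient in the variables $(v,h/\rho,\zeta/\ell)$ are bounded by $C\Omega/\langle\zeta\rangle$. Along a pair of curves, write $\Omega(t)=\Omega(h(t),\zeta(t))$ and
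\[
\xi(t)=(v,h,\zeta)(t),\qquad\tilde\xi(t)=\big(v,h,\zeta+\sigma[h,v]_Z\big)(t).
\]
By construction $k_\rho(h)\Theta(\zeta/\ell)=F(\tilde\xi)-F(\xi)$, and both terms are bounded by $C\Omega(t)$. Shifting time, we find
\begin{equation}\label{tele}
\begin{split}
\int_0^T\Psi\,k_\rho(h)\Theta(\zeta/\ell)\,dt={}&\int_0^{T-\sigma}\Psi(t)\big(F(\tilde\xi(t))-F(\xi(t+\sigma))\big)dt\\
&+\int_{T-\sigma}^T\Psi F(\tilde\xi)\,dt+\int_0^T\big(\Psi(t-\sigma)-\Psi(t)\big)F(\xi(t))\,dt.
\end{split}
\end{equation}
The weight $\Omega(t)$ is symmetric in $\gamma,\gamma'$. For fixed $\gamma$ and $t$, regularity of $\eta$ gives
\begin{equation}\label{weight}
\int\Omega(t)\,d\eta(\gamma')\le C\rho\ell^p\exp(-\rho/4R).
\end{equation}
Moreover $\int|\psi(\gamma,t-\sigma)-\psi(\gamma,t)|\,dt\le2N\sigma$. So the last two terms in \eqref{tele} contribute at most $CN\sigma\rho\ell^p\le CN\ell^{p+1}$ to $Q(k_\rho)$.

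\smallskip
\emph{Comparison with free motion.} Let $I=[t,t+\sigma]$ and $\Lambda=1+\rho^2/\ell+W_I^n(\gamma)+W_I^n(\gamma')$. We claim that
\begin{equation}\label{claim}
|F(\tilde\xi(t))-F(\xi(t+\sigma))|\le C\sigma\Lambda\big(\Omega(t)+\Omega(t+\sigma)\big).
\end{equation}
We may assume that $\sigma\Lambda$ is smaller than any prescribed constant, since otherwise \eqref{claim} follows from the bounds on $F$. We may also assume that $|h|\le2\rho$ at one endpoint of $I$, since otherwise the left side vanishes. Then
\[
\sup_I|h|\le2\rho+\osc_Ih,\qquad\sup_I|\zeta|\le|\zeta(t)|+C\sigma\sup_I|h|.
\]
We insert these bounds in Lemma~\ref{lem:two} and absorb the term $C\sigma\Lambda\osc_Ih$. This gives
\[
\osc_Ih\le C\Lambda\ell\langle\zeta(t)\rangle\le C\sigma\Lambda\rho\langle\zeta(t)\rangle.
\]
Since $a$ is Lipschitz for $d$, we have $\osc_Iv\le C\sigma$. Since $h$ is bounded, $\sup_I|h|^2\le C(\rho^2+\osc_Ih)$. By \eqref{rel},
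\[
\big|\zeta(t+\sigma)-\zeta(t)-\sigma[h(t),v(t)]_Z\big|\le C\sigma\Big(\osc_Ih+\sigma\sup_I|h|+\sup_I|h|^2\Big)\le C\sigma\Lambda\ell\langle\zeta(t)\rangle.
\]
Thus $\tilde\xi(t)$ and $\xi(t+\sigma)$ are within distance $C\sigma\Lambda\langle\zeta(t)\rangle$ in the variables $(v,h/\rho,\zeta/\ell)$. Also $\sigma|h(t)|\le C\ell(1+\sigma\Lambda\langle\zeta(t)\rangle)$. As $\sigma\Lambda$ is small, $\langle\zeta\rangle$ is comparable to $\langle\zeta(t)\rangle$ on the whole segment joining the two points. The mean value theorem now gives \eqref{claim}.

\smallskip
\emph{Summation.} Let $N'=\lceil1/\sigma\rceil$. Grouping the times $t$ modulo $\sigma$ and using \eqref{Wmean}, we get
\[
\int\!\!\int_0^{T-\sigma}W^n_{[t,t+\sigma]}(\gamma)\,dt\,d\eta\le\sigma\int\cW^n_{N'}\,d\eta\le CM_nj^{3/2}\sqrt\sigma.
\]
Moreover $(\rho^2/\ell)\exp(-\rho/4R)\le C$, because $R^2\le\ell$. Hence \eqref{tele}, \eqref{weight} and \eqref{claim} give
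\[
|Q(k_\rho)|\le C\ell^{p+1}\big(N+M_nj^{3/2}\sqrt\sigma\big).
\]
There are at most $Cj$ such terms, and the corresponding numbers $\sigma=c_12^{-i}/j$ satisfy $\sum\sqrt\sigma\le Cj^{-1/2}$. Together with \eqref{quad} and \eqref{k0}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By Proposition~\ref{prop:nb}, we have to show that $b$ is non-branching. Suppose that a measure $\pi$ on pairs violates this property. An integral curve that meets a zero of $a$ stays there, by Gronwall's inequality, see \cite[Section 4.1]{MT}. So two curves can separate only at a point where $a\ne0$, and countably many admissible balls cover the set of such points. Restricting $\pi$ to a subset of positive measure and to a time interval with rational endpoints, we may assume that all curves stay in one admissible ball $U$ for a time $T\le1$, that $\gamma(0)=\gamma'(0)$, and that $\gamma\ne\gamma'$.

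Let $\eta$ be the sum of the two marginals of $\pi$. By Proposition~\ref{prop:av} and \eqref{Wmean}, $\int\cW_n^n\,d\eta\le Cn^2$. By Fatou's lemma there are a pair $\gamma\ne\gamma'$ as above and $A<\infty$ such that
\[
\cW_n^n(\gamma)+\cW_n^n(\gamma')\le An^2\qquad\text{for infinitely many }n.
\]
Let $t_0$ be the last time up to which the two curves agree. Given $\ep\in(0,1)$, choose $t_1\in(t_0,t_0+\ep)$ with $\gamma(t_1)\ne\gamma'(t_1)$. For $n$ as above put
\[
\mu=n/\sqrt\ep,\qquad\cE(t)=|h(t)|/\mu+|\zeta(t)|+\ell_n^{3/4}.
\]
Then $\cE(t_0)=2^{-3n/4}$, while $n\cE(t_1)$ is bounded below independently of $n$. For large $n$ there are therefore $\lceil n/2\rceil$ consecutive intervals $I\subset[t_0,t_1]$, on each of which $\cE$ doubles and attains its maximum $\cE_I$ at the right endpoint. Let $\Lambda_I=1+W_I^n(\gamma)+W_I^n(\gamma')$. Lemma~\ref{lem:two} and \eqref{rel} give
\[
\tfrac12\cE_I\le\mu^{-1}\osc_Ih+\osc_I\zeta\le C\Big(\frac{\Lambda_I}\mu(1+\mu|I|)+\mu|I|\Big)\cE_I.
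\]
Hence $\Lambda_I/\mu+\mu|I|\ge c$, with $c>0$ independent of $n$ and $\ep$. Summing over the intervals, we obtain
\[
\frac{cn}2\le\frac{n+An^2}{\mu}+\mu\ep\le(A+2)\sqrt\ep\,n,
\]
which is false for small $\ep$.
\end{proof}

\section{Counterexamples to uniqueness}

\begin{The}\label{thm:time}
Every Carnot group of step $\iota\ge2$ carries a time-dependent divergence-free horizontal field, with coefficient in $C^\infty(\R;\Lip^\alpha)$ for all $\alpha<\iota$, that has a continuum of measure-preserving flows on $[0,1]$. Any two of them differ at time $1$ for almost every starting point.
\end{The}

\begin{The}\label{thm:aut}
Every Carnot group $\G$ of step $\iota\ge2$ carries an autonomous divergence-free horizontal field, with coefficient in $\Lip^\alpha$ for all $\alpha<\iota-1/2$, that has a continuum of measure-preserving flows, pairwise distinct on every interval $[0,T]$. If $\G=\R\times\G'$, or if $\G$ has step two and is not a M\'etivier group, the range $\alpha<\iota-1/2$ can be replaced by $\alpha<\iota$.
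\end{The}

We construct an autonomous field close to $X_1$, in two versions. In the \emph{general case} $\G$ is arbitrary. In the \emph{product case} $\G=\R\times\G'$ is an orthogonal product, $e_1$ spans the first factor, and the coefficient $a_1$ will be identically $1$. The coordinate $x_1$ is then the time variable of a field on $\G'$. Let $\Sigma_t=\{x_1=t\}$, with its Lebesgue measure. The set $\K=\Sigma_0$ is a normal subgroup.

\subsection{Two building blocks}
The first block converts a horizontal separation of two points into a central one, which is much larger in the distance $d$. For $w\in\G$ consider the $Z$-valued polynomial $P_w(g)=(g^{-1}wg)_Z$, and fix a norm on polynomials of degree at most $\iota$. The subspace $\{w:P_w\equiv0\}$ is invariant under dilations and conjugations, so it is a graded ideal. It does not contain $Z$, hence it does not contain $H^1$. We choose $e_2\in H^1$ orthogonal to it. This is compatible with the choice of $e_1$ in the product case, where $e_1$ lies in the ideal. Thus
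\begin{equation}\label{Pw}
\|P_w\|\ge c|w_2|.
\end{equation}
For $u\in C_c^\infty((0,1);H^1\cap\K)$, let $g(u)$ be the value at time $1$ of the solution of $\dot g=X_{e_1+u(t)}(g)$ starting at $0$.

\begin{Lem}\label{lem:steer}
There are such controls $u_1,\dots,u_M$ and an integer $L\ge1$ with the following property. Put $u_y=\sum y_iu_i$ and $G(s,y)=\delta_sg(u_y)$. If $0<\kappa\le\ep\le1/2$ and $(s,y)$ is uniformly distributed in $[\ep,2\ep]\times[0,\kappa]^M$, then for every $w$,
\[
\PP\big(|P_w(G(s,y))|<\kappa^L\|P_w\|\big)\le C\kappa.
\]
\end{Lem}

\begin{proof}
Approximating piecewise constant controls, we see that the closure of $\{\delta_sg(u):s>0,\ u\}$ contains all finite products of elements of the half-space $H^1\cap\{x_1>0\}$. A polynomial that vanishes on this set vanishes on all finite products of elements of $H^1$, and so is zero. Since polynomials of degree at most $\iota$ form a finite-dimensional space, we can choose $u_1,\dots,u_M$ such that $P\mapsto P\circ G$ is injective on it. The map $G$ is polynomial because the equation for $g$ is triangular. Let $l$ bound the degrees of the polynomials $P\circ G$.

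The Remez inequality of \cite{BG} states that a polynomial $P$ of degree at most $l$ satisfies $\sup_{[0,1]^n}|P|\le(4n/|S|)^l\sup_S|P|$ for measurable $S\subset[0,1]^n$. Hence the subset of $[0,1]^{M+1}$ where $|P_w\circ G|<\kappa^L\|P_w\|$ has measure at most $C\kappa^{L/l}$. Our box has measure at least $\kappa^{M+1}$, so $L=l(M+2)$ works.
\end{proof}

The second block is a layer that gives independent displacements to distant points.

\begin{Lem}\label{lem:layer}
There is a random smooth map $\mathsf v:\G\to H^1$, supported in a fixed closed slab contained in $\{0<x_1<1\}$, with $\dv X_{\mathsf v}=0$ and with deterministic bounds on all left-invariant derivatives. In the product case $\mathsf v_1=0$. For small $\nu>0$, the integral curve of $X_{e_1+\nu\mathsf v}$ from $y\in\K$ reaches $\Sigma_1$ at $y\cdot\Xi(y)\cdot e_1$, where the law of $\Xi(y)\in\K$ does not depend on $y$ and
\begin{equation}\label{Xi}
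|\Xi|\le C\nu,\qquad|\EE\,\Xi|\le C\nu^2,\qquad\operatorname{Var}\Xi_2\ge c\nu^2.
\end{equation}
For a fixed $R_1$, the variables $\Xi(y)$ and $\Xi(y')$ are independent whenever $d(y,y')\ge R_1$.
\end{Lem}

\begin{proof}
The field $X_2$ is tangent to the slices $\Sigma_t$ and divergence-free on each of them. Since $q\ge3$, the Poincar\'e lemma gives $X_2=\sum_{i,j\ge2}(\partial_j\omega_{ij})\partial_i$, with $\omega$ smooth and skew-symmetric. Replace $\omega$ by $\beta(x_1)\chi\omega$, where $\beta\in C_c^\infty(0,1)$ has integral $1$, and $\chi\in C_c^\infty(\G)$ equals $1$ near the segment $[0,1]e_1$. We obtain a compactly supported divergence-free field $\sum_jg_jX_j$, with $g_1=0$, that equals $\beta(x_1)X_2$ near the segment.

For $j>m$ write $X_j=\sum_{i\le m}X_iD_{ij}$, where the $D_{ij}$ are left-invariant differential operators and $D_{1j}=0$ in the product case. Put
\[
\mathsf V_i=g_i+\sum_{j>m}D_{ij}g_j\qquad(i\le m).
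\]
Then $\dv X_{\mathsf V}=\sum_jX_jg_j=0$, and $\mathsf V=\beta(x_1)e_2$ near the segment.

Let the ball $B(0,R_0/2)$ contain the segment and the support of $\mathsf V$. Take a Poisson process of unit intensity on $\K$, and delete each point that has another point within distance $R_0$. Give the remaining points $o$ independent symmetric signs $\xi_o$, and set
\[
\mathsf v(x)=\sum_o\xi_o\mathsf V(o^{-1}x).
\]
The summands have disjoint supports. The law of $\mathsf v$ is symmetric and invariant under left translations by $\K$. Its restrictions to sets at distance greater than $3R_0$ are independent. The curve from $y$ has bounded length, so the assertions about the law and the independence of $\Xi$ follow.

By smooth dependence on $\nu$, we have $\Xi=\nu\Xi^{(1)}+O(\nu^2)$, where $\Xi^{(1)}$ is bounded and linear in $\mathsf v$, hence centred. For $y=0$ its second coordinate is $\int_0^1\mathsf v_2(se_1)\,ds$. This is close to $\pm1$ if the Poisson process has exactly one point in $B(0,R_0+1)$ and that point is close to $0$. This event has positive probability, and \eqref{Xi} follows.
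\end{proof}

\subsection{Construction of the field}\label{sec:constr}
Let $t_k=4^{-k}$ and $\varrho_k=2^{-k^3}$. For $k\ge k_0$, with $k_0$ large, we define the coefficient $a$ on the slab $\{t_{k+1}\le x_1\le t_k\}$, independently for different $k$. The parameters are
\begin{gather*}
\ep=t_{k+1},\qquad\kappa=2^{-k^2},\qquad r^\iota=\kappa^{L+1}\varrho_{k+1},\qquad D=\varrho_k/\ep,\\
\mu=\begin{cases}r&\text{in the general case},\\ \kappa^{L+7}&\text{in the product case},\end{cases}\qquad N=\lfloor\kappa^{L+6}/\mu\rfloor,\qquad\sigma=N\mu,\qquad\nu=\frac{D}{r\sqrt N}.
\end{gather*}
As $k\to\infty$, the numbers $\ep,\kappa,\sigma$ are $r^{o(1)}$, and $D=r^{\iota+o(1)}$. For large $k$ we have $\varrho_{k+1}\ge\kappa^4\varrho_k$ and $\kappa\le\ep^2$. Consequently $\nu\to0$ and
\begin{equation}\label{param}
D\le r\le\mu,\qquad N\ge\ep^{-2},\qquad D/\ep\le\sigma\le\kappa^{L+6},\qquad\sigma D\le\ep r^\iota.
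\end{equation}

Choose $(s,y)$ as in Lemma~\ref{lem:steer}. For $\ep\le x_1\le\ep+s$ set
\[
a(x)=e_1+u_y\big((x_1-\ep)/s\big).
\]
The corresponding field is divergence-free, and it carries $\Sigma_\ep$ to $\Sigma_{\ep+s}$ by right multiplication by $G(s,y)$.

Next come $N$ layers of thickness $\mu$. Let $\mathsf A$ be the automorphism of $\G$ that equals $\delta_r$ on $\K$ and maps $e_1$ to $\mu e_1$. In the general case $\mathsf A=\delta_r$. Let $\mathsf v^0,\dots,\mathsf v^{N-1}$ be independent copies of $\mathsf v$, independent of $(s,y)$, and let $s_i=\ep+s+i\mu$. For $s_i\le x_1\le s_{i+1}$ set
\[
a(x)=e_1+\frac{\nu r}\mu\,\mathsf v^i\big(\mathsf A^{-1}((-s_ie_1)\cdot x)\big).
\]
Up to the factor $1/\mu$, this field is the image of $X_{e_1+\nu\mathsf v^i}$ under $\mathsf A$ and a left translation. So it is divergence-free, and a curve entering the layer at $x$ leaves it at $x\cdot\delta_r\Xi\cdot\mu e_1$, with $\Xi$ as in Lemma~\ref{lem:layer}.

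We put $a=e_1$ on the rest of $\{x_1\ge0\}$, and $a(x)=a(\delta_{-1}x)$ for $x_1<0$. Thus $\delta_{-1}$ maps $b=X_a$ to $-b$.

\smallskip
\emph{Regularity.} The derivatives of order $i$ of $u_y((x_1-\ep)/s)$ are bounded by $C_i\kappa\ep^{-i}$, which is summable in $k$. In the layers, the perturbation has amplitude
\[
\frac{\nu r}\mu=\frac D{\sqrt{\sigma\mu}}=r^{\alpha_*+o(1)},\qquad\alpha_*=\begin{cases}\iota-1/2&\text{in the general case},\\ \iota&\text{in the product case}.\end{cases}
\]
Each horizontal derivative costs at most $C/r$. In the product case a derivative in $x_1$ costs only $C/\mu=r^{o(1)}$. The $\Lip^\alpha$ norm of this perturbation is therefore at most $r^{\alpha_*-\alpha+o(1)}$, which is summable in $k$ for $\alpha<\alpha_*$. Hence $a\in\Lip^\alpha(\G)$ for all $\alpha<\alpha_*$, and in the product case $a\in C^\infty(\R;\Lip^\alpha(\G'))$. The field $b$ is divergence-free and smooth outside $\Sigma_0$, and $1/2\le a_1\le2$ if $k_0$ is large.

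\subsection{Separation and collapse}
Following the integral curves defines a diffeomorphism $T_k:\Sigma_{t_{k+1}}\to\Sigma_{t_k}$. It preserves the flux of $b$, which is Lebesgue measure because $a_1=1$ on both slices.

\begin{Lem}\label{lem:sep}
If $x,x'\in\Sigma_{t_{k+1}}$ and $|x_2-x_2'|\ge\varrho_{k+1}$, then
\[
\PP\big(|(T_kx)_2-(T_kx')_2|<\varrho_k\big)\le C4^{-k}.
\]
\end{Lem}

\begin{proof}
Let $w=x^{-1}x'$ and $g=G(s,y)$. By Lemma~\ref{lem:steer}, $|P_w(g)|\ge\kappa^L\|P_w\|$ outside an event of probability $C\kappa$. We condition on such a value of $(s,y)$. Since $\sigma\le\kappa^{L+6}$, \eqref{Pw} gives, for $0\le t\le\sigma$,
\[
|P_w(g\cdot te_1)|\ge\tfrac12\kappa^L\|P_w\|\ge cr^\iota/\kappa.
\]
By \eqref{dist}, the unperturbed positions satisfy
\begin{equation}\label{free}
d(xg\cdot te_1,\,x'g\cdot te_1)\ge c\kappa^{-1/\iota}r\qquad(0\le t\le\sigma).
\end{equation}

Let $\Xi^i$ be the displacement given to the curve from $x$ by the $i$-th layer. The layers are independent and the law of $\Xi$ does not depend on the entry point, so the $\Xi^i$ are independent and identically distributed. The curve enters the $i$-th layer at $xg\cdot(i\mu e_1)\cdot\delta_\sigma Y_i$, where
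\[
Y_i=\Ad_{-(i/N)e_1}(\Upsilon_0\cdots\Upsilon_{i-1}),\qquad\Upsilon_j=\Ad_{(j/N)e_1}\delta_{r/\sigma}\Xi^j.
\]
By \eqref{Xi} and \eqref{param},
\[
\Big(\sum_j|\Upsilon_j|\Big)^2\le C\frac D\sigma\frac D\mu\le C\frac D\sigma,\qquad\sum_j|\EE\Upsilon_j|\le C\frac D\sigma\frac Dr\le C\frac D\sigma,\qquad\sum_j\EE|\Upsilon_j|^2\le C\frac{D^2}{\sigma^2}.
\]
The first bound and the Baker--Campbell--Hausdorff formula show that the partial products of the $\Upsilon_j$ differ from their partial sums by at most $CD/\sigma$. By Kolmogorov's maximal inequality, $\max_i|Y_i|\le CD/(\ep\sigma)$ outside an event of probability $C\ep^2$. Then \eqref{dist} and \eqref{param} give
\[
d(0,\delta_\sigma Y_i)\le C\sigma\Big(\frac D{\ep\sigma}\Big)^{1/\iota}\le C\Big(\frac{\sigma D}\ep\Big)^{1/\iota}\le Cr.
\]
The same holds for the curve from $x'$, whose displacements we call $\tilde\Xi^i$. In view of \eqref{free}, with probability at least $1-C\ep^2$ the two curves enter every layer at distance at least $R_1r$.

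Let $\hat\Xi^i=\tilde\Xi^i$ if the curves enter the $i$-th layer at distance at least $R_1r$. Otherwise let $\hat\Xi^i$ be a new independent copy of $\Xi$. Given the previous layers, $(\Xi^i,\hat\Xi^i)$ is in both cases a pair of independent copies of $\Xi$. So these pairs are independent and identically distributed. Right translations do not change the difference of the second coordinates. Hence, outside an event of probability $C\ep^2$,
\[
(T_kx')_2-(T_kx)_2=w_2+r\sum_{i<N}(\hat\Xi^i_2-\Xi^i_2).
\]
The summands $r(\hat\Xi^i_2-\Xi^i_2)$ are centred, bounded by $Cr\nu$, and have variance at least $cr^2\nu^2=cD^2/N$. By the Berry--Esseen theorem, the right side lies in $(-\varrho_k,\varrho_k)$ with probability at most $C(\varrho_k/D+N^{-1/2})\le C\ep$.
\end{proof}

Following the curves backwards until they reach $\Sigma_0$ defines a continuous map $\Pi_k:\Sigma_{t_k}\to\Sigma_0$. It moves points by at most $Ct_k$ in the distance $d$, and it is the locally uniform limit of the measure-preserving maps $\Sigma_{t_k}\to\Sigma_{t_n}$ as $n\to\infty$. Hence it is measure-preserving. Let $(\mathsf m^k_y)_{y\in\Sigma_0}$ be the conditional measures of Lebesgue measure on its fibres.

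\begin{Lem}\label{lem:atoms}
Almost surely, $\mathsf m^{k_0}_y$ has no atoms for almost every $y$.
\end{Lem}

\begin{proof}
Fix a unit cube $Q\subset\Sigma_0$ and an integer $l$. Consider the probability measure
\[
\lambda_l^k=\sum_{Q'}|Q'|^{-1}\big(\cL^{q-1}|_{\Pi_k^{-1}Q'}\big)^{\otimes2}
\]
on $\Sigma_{t_k}\times\Sigma_{t_k}$, where $Q'$ runs over the dyadic subcubes of $Q$ of generation $l$. Put $O_k=\{|x_2-x_2'|<\varrho_k\}$ and $p_k=\EE\lambda_l^k(O_k)$.

Since $\Pi_k\circ T_k=\Pi_{k+1}$, the measure $\lambda_l^k$ is the image of $\lambda_l^{k+1}$ under $T_k\times T_k$. Moreover $\lambda_l^{k+1}$ is independent of $T_k$. Lemma~\ref{lem:sep} thus gives $p_k\le p_{k+1}+C4^{-k}$. For fixed $l$, the measures $\lambda_l^k$ have uniformly bounded densities and supports, so $p_k\to0$. It follows that $p_k\le C4^{-k}$, uniformly in $l$.

As $l\to\infty$, the martingale convergence theorem, applied to product test functions, shows that $\lambda_l^k$ converges weakly to $\lambda^k=\int_Q\mathsf m_y^k\otimes\mathsf m_y^k\,dy$. The set $O_k$ is open and contains the diagonal. By Fatou's lemma, the expected $\lambda^k$-measure of the diagonal is at most $C4^{-k}$. This measure does not depend on $k$, because $T_k$ is a bijection. So it vanishes almost surely. Countably many cubes cover $\Sigma_0$, and the lemma follows.
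\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:time} and~\ref{thm:aut}]
Fix a realization for which Lemma~\ref{lem:atoms} holds, and put $t_*=t_{k_0}$. Following the curves defines maps $\Pi^\pm:\Sigma_{\pm t_*}\to\Sigma_0$, where $\Pi^+=\Pi_{k_0}$ and $\Pi^-=\delta_{-1}\Pi^+\delta_{-1}$. Both are measure-preserving and have non-atomic conditional measures.

By Rokhlin's theorem \cite[\S4]{Ro}, a measure-preserving map of standard probability spaces with non-atomic conditional measures is isomorphic, modulo null sets, to the projection from the product of its target with a circle. Applying this over each unit cube, we obtain measure isomorphisms $I_\pm:\Sigma_{\pm t_*}\to\Sigma_0\times\R/\mathbb Z$ with first components $\Pi^\pm$. Let $\mathsf R_\omega$ rotate the second factor by $\omega\in\R/\mathbb Z$, and put $J_\omega=I_+^{-1}\mathsf R_\omega I_-$. Then $J_\omega$ is a measure isomorphism, $\Pi^+J_\omega=\Pi^-$, and $J_\omega x\ne J_{\omega'}x$ for a.e.\ $x$ when $\omega\ne\omega'$.

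For a.e.\ $x\in\Sigma_{-t_*}$, define $\Gamma_x^\omega:\R\to\G$ as follows. It is the integral curve with $\Gamma_x^\omega(0)=x$ until it reaches $\Sigma_0$, and then it continues along the curve through $J_\omega x$. Since $b$ is continuous, $\Gamma_x^\omega$ is an integral curve. Since $b$ is smooth on $\{x_1>0\}$, the curves $\Gamma_x^\omega$ and $\Gamma_x^{\omega'}$ differ at all times after the crossing, for a.e.\ $x$.

In the product case $\Gamma_x^\omega(s)\in\Sigma_{s-t_*}$, and $x\mapsto\Gamma_x^\omega(s)$ is measure-preserving between slices. These maps are flows of a time-dependent field on $\G'$. This proves Theorem~\ref{thm:time} for the arbitrary group $\G'$.

In both cases, Liouville's theorem shows that the flow coordinates based on $\Sigma_{\pm t_*}$ are measure-preserving parametrizations of $\{\pm x_1>0\}$. After the crossing, the coordinates of $\Gamma_x^\omega(s)$ are $(s-\tau(x),J_\omega x)$, for a measurable function $\tau$. Hence $(s,x)\mapsto\Gamma_x^\omega(s)$ is a measure isomorphism from $\R\times\Sigma_{-t_*}$ to $\G$. The formula
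\[
\Phi_t^\omega(\Gamma_x^\omega(s))=\Gamma_x^\omega(s+t)
\]
therefore defines a measure-preserving flow of $b$. For $\omega\ne\omega'$, the flows differ at time $T$ almost everywhere on $\{-T/2<x_1<0\}$. This proves Theorem~\ref{thm:aut} in the general and product cases.

Finally, let $\G$ have step two and not be a M\'etivier group. There is then $\lambda\in H^2\setminus\{0\}$ such that the nonzero form $\lambda\cdot[\,\cdot,\cdot\,]$ on $H^1$ has a nontrivial radical. Dividing by $\lambda^\perp\subset H^2$ and by a hyperplane of the radical, we get a surjective graded homomorphism $\varpi:\G\to\R\times\G'$, where $\G'$ is a Heisenberg group. Let $X_a$ be the field just constructed on $\R\times\G'$, and let $\jmath$ be a graded linear right inverse of $\varpi$. The coefficient $\jmath\circ a\circ\varpi$ belongs to $\Lip^\alpha(\G)$ for all $\alpha<2$, and it defines a divergence-free field.

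A measure-preserving flow $\Phi$ of $X_a$ lifts to the flow $x\mapsto x\cdot g_t(\varpi x)$ of this field. Here $g_t(y)$ is the horizontal curve from $0$ with control $\jmath a(\Phi_t(y))$. Write $x=k\cdot\jmath y$ with $k\in\ker\varpi$, so that $\cL$ is a product measure. The lift acts by $\Phi_t$ on $y$ and by a right translation, depending on $y$, on $k$. It is thus measure-preserving, and distinct flows have distinct lifts.
\end{proof}

\subsection{Critical exponents}

\begin{Cor}\label{cor:main}
Let $\G$ have step $\iota\ge2$ and let $\alpha\ge1$.
\begin{enumerate}
\item All horizontal fields with coefficient in $C(\R;\Lip^\alpha)$ are well posed if and only if $\alpha\ge\iota$.
\item Suppose that $[H^{\iota-1},e]=H^\iota$ for all nonzero $e\in H^1$, as in a M\'etivier group. All autonomous horizontal fields with coefficient in $\Lip^\alpha$ are well posed if and only if $\alpha\ge\iota-1/2$.
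\item In the other groups of step two, and in products $\R\times\G'$, they are all well posed if and only if $\alpha\ge\iota$.
\end{enumerate}
\end{Cor}

\begin{proof}
For $\alpha\ge\iota$ the Cauchy--Lipschitz theorem and Proposition~\ref{prop:nb} apply, the latter with the same proof for time-dependent fields. The rest is contained in Theorems~\ref{thm:uniq}, \ref{thm:time} and~\ref{thm:aut}.
\end{proof}

\begin{Cor}\label{cor:Lp}
Let $\G$ be a M\'etivier group, $1\le p\le\infty$ and $0<\beta\le1$. Consider the autonomous fields $X_a$ with $a\in\Lip^1(\G)$ such that, for every compact set $K$,
\begin{equation}\label{Lp}
\|\nabla_Ha(\cdot\,y)-\nabla_Ha\|_{L^p(K)}\le C_K\,d(0,y)^\beta\qquad\text{for }d(0,y)\le1.
\end{equation}
They are all well posed if and only if $\beta\ge\max\{1/2,1/p\}$.
\end{Cor}

\begin{proof}
Let $\beta\ge\max\{1/2,1/p\}$. Since $\nabla_Ha$ is bounded, H\"older's inequality gives \eqref{Lp} with $p=2$ and $\beta=1/2$, and hence the second bound in \eqref{besov}. Join $0$ to $\zeta\in Z$ by a horizontal curve $y:[0,1]\to\G$ whose control satisfies $|u|\le C|\zeta|^{1/2}$. Then $\int_0^1u\,ds=0$, so that for a.e.\ $x$,
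\[
a(x\zeta)-a(x)=\int_0^1\big(\nabla_Ha(xy(s))-\nabla_Ha(x)\big)u(s)\,ds.
\]
Minkowski's inequality gives the first bound in \eqref{besov}, and Theorem~\ref{thm:uniq} applies.

For $\beta<1/2$, Theorem~\ref{thm:aut} provides a counterexample. For $\beta<1/p$, repeat the construction of Section~\ref{sec:constr} with $\mu=r$ and $N=\kappa^{-2L-14}$. Now $\sigma=r^{1+o(1)}$, and \eqref{param} still holds. So Lemmas~\ref{lem:sep} and~\ref{lem:atoms} and the construction of the flows are unchanged. Let $a^{(k)}$ be the perturbation in the layers of the $k$-th slab. Its Lipschitz norm is at most $C\nu/r=CD/(r^2\sqrt N)\le C\kappa$, so $a\in\Lip^1$. It is supported in a slab of width $\sigma$, and therefore
\[
\|\nabla_Ha^{(k)}(\cdot\,y)-\nabla_Ha^{(k)}\|_{L^p(K)}\le C_K\sigma^{1/p}\min\{1,d(0,y)/r\}\le C_K\,r^{1/p-\beta+o(1)}d(0,y)^\beta.
\]
These bounds are summable in $k$, so $a$ satisfies \eqref{Lp}.
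\end{proof}

\end{document}
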